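# Sparse Gaussian DAGs can force dense R-vines, and sparse R-vines are hard to find

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular vine (R-vine) copulas are practical in high dimensions only if most of their $d(d-1)/2$ pair copulas are independence copulas. Müller and Czado proposed to obtain such vines from Gaussian directed acyclic graphs (DAGs) with few parents per node. We determine the worst-case limits of this approach. There are DAGs of bounded degree, with at most two parents per node, for which every R-vine needs a constant fraction of all pair copulas. Our main result is that, for every $\varepsilon>0$, it is NP-hard to distinguish two-parent DAGs that need at most $d^{1+\varepsilon}$ pair copulas from those that need at least $d^{2-\varepsilon}$. Unless P = NP, no efficient structure selection method therefore has a substantially better guarantee than an arbitrary vine. We also give two positive results. For moral graphs of bounded degree, vines match the sparsity of the best chordal completion up to a constant factor. Well-conditioned sparse Gaussian DAGs can be approximated with $O(d)$ pair copulas at any fixed Kullback–Leibler error per variable.

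## 1 Introduction

Dependence models for many variables have to be both flexible and parsimonious. Gaussian DAG models achieve parsimony through conditional independence, but cannot describe tail dependence or asymmetry. R-vine copulas (Bedford and Cooke, 2002; Aas et al., 2009) can, at the price of one bivariate copula for each pair of variables. In high dimensions, most of these must be set to independence. This is done by truncating the vine after a few trees, or edge by edge (Müller and Czado, 2019a,b; Nagler et al., 2019). How many copulas can be dropped depends on the vine structure, which is usually selected greedily (Dißmann et al., 2013).

Several authors have connected the two model classes. Bauer and Czado (2016) place pair copulas directly on a DAG. This may require integration, and Derumigny et al. (2025) characterize the DAGs for which it does not. Hobæk Haff et al. (2016) and Kovács and Szántai (2017) relate truncated vines to chordal graphs. Zhu and Kurowicka (2022) construct vines for strongly chordal patterns of independence; see also Tran et al. (2024). These results concern special classes of graphs.

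Müller and Czado (2016) consider arbitrary DAGs with at most $k$ parents per node, called $k$-DAGs. They represent every 1-DAG by a 1-truncated vine and observe that the analogous statement fails for $k=2$. They then propose a heuristic that seeks sparsity without truncation. In their application, the vine obtained from a 2-DAG on 52 variables has truncation level 47, but only 236 of its 1326 pair copulas differ from independence. This raises two questions, which to our knowledge have remained open. Does every sparse DAG have a sparse R-vine? If a sparse R-vine exists, can one be found efficiently?

We answer both questions negatively, already for $k=2$ and with optimal exponents. Some 2-DAGs need $\Omega(d^2)$ pair copulas in every R-vine (Theorem 4.4). The minimum number of pair copulas is NP-hard to approximate within $d^{1-\varepsilon}$ (Theorem 4.5 and Corollary 4.12), whereas every vine is within a factor $d$ of the optimum if the DAG has no isolated nodes. The lower bounds cover all R-vine structures and all copula families, with or without the simplifying assumption. We then give two settings in which sparse vines can be constructed (Theorem 4.13 and Proposition 4.14).

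Section 2 develops the combinatorics of R-vines that we need, and Section 3 collects tools from graph theory and graphical models. Section 4 contains the results, and Section 5 concludes. The two positive results are proved in the appendix.

## 2 Dependence modeling with R-vines

An R-vine on a set $V$ of $d$ variables is a sequence of trees $T_1,\dots,T_{d-1}$. The nodes of $T_1$ are the variables, and the nodes of $T_{s+1}$ are the edges of $T_s$. Two of them may be joined only if they share a node of $T_s$ (the proximity condition). Each edge has a label $j,\ell\mid D$, and each pair $\{j,\ell\}$ is the conditioned set of exactly one edge. Assigning a copula density to each edge gives the density

$$
f(x)=\prod_{j\in V}f_j(x_j)\prod_{j,\ell\mid D}c_{j,\ell;D}\big(F(x_j\mid x_D),F(x_\ell\mid x_D)\big).
$$

The copula $c_{j,\ell;D}$ is the independence copula exactly when $X_j$ and $X_\ell$ are independent given $X_D$. This remains true if the copulas may depend on $x_D$.

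We write $\langle j,\ell\rangle=D\cup\{j,\ell\}$ for the complete union of this edge. The complete unions, the singletons and the empty set are the **vine sets**. We identify the nodes of $T_s$ with the vine sets of size $s$. We use two standard facts (Kurowicka and Cooke, 2006, Chapter 4; Dißmann et al., 2013).

First, the edge $j,\ell\mid D$ joins the nodes $D\cup\{j\}$ and $D\cup\{\ell\}$. Together with the edges from which it is built, it forms an R-vine on $\langle j,\ell\rangle$.

Second, every R-vine can be built one variable at a time, as recorded by an R-vine matrix. Take an ordering $v_1,\dots,v_d$ and put $V_i=\{v_1,\dots,v_i\}$. The **column** of $v_i$ is a list $w_1,\dots,w_{i-1}$ of $V_{i-1}$, and it contributes the edges $v_i,w_s\mid w_1,\dots,w_{s-1}$. A column is admissible exactly when each of its initial segments is a vine set of the vine already built on $V_{i-1}$. The new vine sets are $\{v_i,w_1,\dots,w_s\}$ for $0\le s<i$.

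**Example 2.1 (C- and D-vines).** If every column lists the earlier variables in increasing order, we obtain a C-vine, with $\langle v_s,v_i\rangle=V_s\cup\{v_i\}$ for $s<i$. Decreasing order gives a D-vine, whose vine sets are the intervals.

A **special cycle** consists of $m\ge3$ distinct variables $a_1,\dots,a_m$ and sets $A_1,\dots,A_m$ such that $A_i\cap\{a_1,\dots,a_m\}=\{a_i,a_{i+1}\}$, with indices modulo $m$. Families without special cycles are called totally balanced. The next two lemmas are known in that language (Lehel, 1985); see Tran et al. (2024, 2026) for related descriptions of vines. We include the short proofs.

**Lemma 2.2 (Vine sets).**

1. Every vine set containing $j$ and $\ell$ contains $\langle j,\ell\rangle$.
2. Every chain of vine sets extends to a chain from $\emptyset$ to $V$ that grows by one variable at a time.
3. Vine sets form no special cycle.
4. Any three distinct variables can be named $j,\ell,t$ so that $t\in\langle j,\ell\rangle$.
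5. The vine sets $A$ with $j\in A\subseteq\langle j,\ell\rangle$ are nested.

*Proof.* By the column construction, $A\cap V_i$ is a vine set whenever $A$ is. If it contains $v_i$, it consists of $v_i$ and an initial segment of its column. This proves (1), by taking $v_i$ to be the later of $j,\ell$. It also shows that the sets $A\cap V_i$ containing $v_i$ are nested. Applying this to the latest variable of a special cycle proves (3).

If $A\subsetneq\langle j,\ell\rangle$ is a vine set, then by (1) it lies in one of the vine sets $\langle j,\ell\rangle\setminus\{j\}$ and $\langle j,\ell\rangle\setminus\{\ell\}$. Iterating proves (2). A failure of (4) would be a special cycle of length three.

For (5), suppose that two such sets have $a\in A\setminus A'$ and $a'\in A'\setminus A$. Then $A$, $\langle j,\ell\rangle\setminus\{j\}$ and $A'$ form a special cycle on $j,a,a'$. ∎

We call the sets in (5) the **chain from $j$ to $\ell$**. It grows by one variable at a time, and the member at which a variable $t$ enters is $\langle j,t\rangle$.

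**Lemma 2.3 (Extension).** Let $\mathcal F$ be a family of subsets of $\{v_1,\dots,v_d\}$. Suppose that for every $i$ the sets $A\cap V_i$ with $v_i\in A\in\mathcal F$ are nested. Then an R-vine with this ordering, in which all members of $\mathcal F$ are vine sets, can be constructed in polynomial time.

*Proof.* Suppose inductively that all sets $A\cap V_{i-1}$ are vine sets. Those with $v_i\in A$ form a chain. Extend it by Lemma 2.2(2), and use the resulting list as the column of $v_i$. ∎

In particular, the intersections of all vine sets with a fixed $Y\subseteq V$ are vine sets of some R-vine on $Y$.

Our lower bounds must handle conditioning sets that are adapted to each pair separately. The next lemma controls all of them by a few fixed sets. Part (1) is a statement about Mnets in the sense of Mustafa and Ray (2017).

**Lemma 2.4 (Few witnesses).** Let $Y\subseteq V$ have size $m\ge1$, and let $0<\theta\le1/2$.

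1. There are at most $2/\theta$ subsets of $Y$, each of size at least $\theta m/2$, such that every vine set with at least $\theta m$ variables in $Y$ contains one of them.
2. If $\theta m\ge2$, there are two subsets of $Y$, each of size at least $\theta m/3$, such that every vine set with at most $(1-\theta)m$ variables in $Y$ is disjoint from one of them.

*Proof.* By Lemma 2.3 we may assume $Y=V$. The case $m=1$ is trivial.

(1) Put $s=\lceil\theta m/2\rceil$. A vine set of size $a\ge\theta m$ contains the nodes of a subtree of $T_s$ with $a-s+1\ge s$ nodes. Root $T_s$. Repeatedly mark a lowest node whose remaining subtree has at least $s$ nodes, and delete that subtree. At most $m/s\le2/\theta$ nodes are marked, and every subtree with at least $s$ nodes contains a marked node. The marked nodes are the required sets.

(2) Put $s=\lfloor(1-\theta)m\rfloor$. The tree $T_s$ has $e=m-s\ge\theta m\ge2$ edges, so it is the union of two subtrees with at most $2e/3$ edges each. Adjacent nodes differ by the exchange of one variable. The nodes of either subtree therefore cover at most $s+2e/3$ variables. Take the two sets of uncovered variables. They work because every vine set of size at most $s$ lies in a node of $T_s$. ∎

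## 3 Graphical models

### 3.1 Graph theory

Write $[N]=\{1,\dots,N\}$. The chromatic number and independence number of a graph $\Gamma$ are $\chi(\Gamma)$ and $\alpha(\Gamma)$. By Turán's theorem, a graph with $t$ vertices and independence number at most $\alpha$ has at least $t(t/\alpha-1)/2$ edges. Our reduction starts from the following result.

**Theorem 3.1 (Feige and Kilian, 1998; Zuckerman, 2007).** For every $\delta\in(0,1/2)$, it is NP-hard to distinguish $n$-vertex graphs with $\chi\le n^\delta$ from those with $\chi\ge n^{1-\delta}$.

We also need expanders. Let $N\ge4$ be a power of 4 and let $0<\gamma\le1/2$. One can construct in polynomial time sets $E(1),\dots,E(N)\subseteq[N]$ with the following properties, where $c_0$ is an absolute constant.

- **(E1)** We have $i\in E(i)$ and $2\le|E(i)|\le\gamma^{-c_0}$. Moreover, $j\in E(i)$ if and only if $i\in E(j)$.
- **(E2)** Every set of size at least $\gamma N$ meets $E(i)$ for all but fewer than $\gamma N$ indices $i$.

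Indeed, the Margulis–Gabber–Galil graph on $N$ vertices is 8-regular, and its nontrivial eigenvalues have modulus at most $5\sqrt2$. Let $E(i)$ be the ball of radius $t$ around $i$, with $t$ minimal such that $(5\sqrt2/8)^t<\gamma$. Then (E2) follows from the expander mixing lemma for the $t$-th power of this graph (Hoory et al., 2006).

For $I\subseteq[N]$, call two indices, possibly equal, **$I$-adjacent** if both lie in $E(i)$ for some $i\in I$.

**Lemma 3.2 (Cores).** Let $I,W\subseteq[N]$ with $|I|\ge2\gamma N$ and $|W|\ge3\gamma N$. Then $W$ has a subset $C$ of size at least $\gamma N$ that is connected under $I$-adjacency. All but fewer than $\gamma N$ indices are $I$-adjacent to a member of $C$.

*Proof.* By (E2), any two sets of size at least $\gamma N$ contain $I$-adjacent members. If all components of $W$ were smaller than $\gamma N$, we could split them into two such sets, a contradiction. The same observation gives the last assertion. ∎

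We call $C$ an **$I$-core** of $W$.

### 3.2 DAGs and their Markov properties

A root of a DAG $\mathcal G$ is a node without parents. The set $\operatorname{An}(A)$ consists of $A$ and its ancestors. The moral graph $\mathcal G^m$ is obtained by joining nodes with a common child and dropping all directions. We write $\mathcal M(A)$ for the moral graph of the subgraph induced by $\operatorname{An}(A)$.

Nodes $j$ and $\ell$ are d-separated by $D$ exactly when $D$ separates them in $\mathcal M(D\cup\{j,\ell\})$ (Lauritzen, 1996). In that case they are conditionally independent under every distribution that is Markov to $\mathcal G$. Otherwise, their partial correlation given $D$ is nonzero for almost all Gaussian parameters (Spirtes et al., 2000, Chapter 3). A distribution is *faithful* if its conditional independences are exactly the d-separations.

## 4 Representing DAGs as sparse R-vines

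We first define the quantity to be minimized and show that it can be quadratic. We then prove the main theorem, and finally turn to constructions.

### 4.1 The number of pair copulas

**Definition 4.1 (Active pairs).** Given a DAG $\mathcal G$ and an R-vine on its nodes, the pair $\{j,\ell\}$ is **active** if $j$ and $\ell$ are not d-separated by their conditioning set in the vine. Equivalently, $\mathcal M(\langle j,\ell\rangle)$ contains a path from $j$ to $\ell$ with no inner node in $\langle j,\ell\rangle$. The minimum number of active pairs over all R-vines is denoted by $\nu(\mathcal G)$.

The inactive pairs are those to which Müller and Czado (2016) assign the independence copula by d-separation. For a faithful Gaussian distribution, $\nu(\mathcal G)$ is the least number of non-independence pair copulas in any exact R-vine representation. Every arrow gives an active pair. Lemma 2.2(1) also gives the following criterion.

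> **(P)** If a vine set $A$ contains $j$ and $\ell$, and $\mathcal M(\{j,\ell\})$ has a path between them with no inner node in $A$, then $\{j,\ell\}$ is active.

**Lemma 4.2 (Topological columns).** Suppose that each of $v_1,\dots,v_i$ comes after its parents, and that the column of $v_i$ is $v_1,\dots,v_{i-1}$. If $s<i$ and $\{v_s,v_i\}$ is active, then $v_s$ is an ancestor of $v_i$.

*Proof.* Otherwise $v_s$ has no child in $\operatorname{An}(V_s\cup\{v_i\})$. Its only neighbours in the corresponding moral graph are its parents, and these lie in the conditioning set. ∎

**Example 4.3 (Sparsity without truncation).** Let $1,2,3$ be roots, and let $4,5,6$ have parent sets $\{1,2\},\{1,3\},\{2,3\}$. This is Müller and Czado's example of a 2-DAG without a 2-truncated representation. By Lemma 4.2, the C-vine with ordering $1,\dots,6$ has just six active pairs, one for each arrow. Thus obstructions to truncation need not be obstructions to sparsity.

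### 4.2 2-DAGs without a sparse representation

**Theorem 4.4 (Quadratic lower bound).** There is a constant $c>0$ and a family of 2-DAGs of bounded degree, with arbitrarily large numbers $d$ of nodes, such that $\nu(\mathcal G)\ge cd^2$.

*Proof.* Take $\gamma=1/20$ and $N$ roots, identified with $[N]$. Give each pair of distinct $[N]$-adjacent roots a new common child. Then add a directed path, each of whose nodes has one parent outside the path. These outside parents are first all the common children, then the members of $E(1)$, then those of $E(2)$, and so on. Call the part of the path belonging to $E(i)$ segment $i$. This is a 2-DAG of bounded degree with $d=O(N)$.

Fix an R-vine. Apply Lemma 2.4(2) to the roots with $\theta=1/2$, and take $[N]$-cores $C_1,C_2$ of the two resulting sets. Call $i$ *good* if $E(i)$ meets both cores. At least $9N/10$ indices are good.

Let $i$ be good and let $y_i$ be the last node of segment $i$. Following a maximal chain of vine sets through $\{y_i\}$, we find $N/2$ roots $o$ for which $A=\langle y_i,o\rangle$ contains at most $N/2$ roots. At least $2N/5$ of these roots are good. Fix one of them.

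The set $A$ misses a core $C$, and some $x\in C$ has a child in segment $i$. Let $y$ be the first node of $A$ on the directed path from $x$ through this child to $y_i$. All the common children are ancestors of $y$. Hence $C$ is connected in $\mathcal M(\{y\})$ and contains a neighbour of $o$. By (P), the pair $\{y,o\}$ is active.

Different choices of $(i,o)$ give different pairs, so there are at least $9N^2/25$ active pairs. ∎

### 4.3 Finding a sparse representation is NP-hard

**Theorem 4.5 (Main theorem).** For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish 2-DAGs on $d$ nodes with
$$\nu(\mathcal G)\le d^{1+\varepsilon}$$
from those with
$$\nu(\mathcal G)\ge d^{2-\varepsilon}.$$

The idea is that a node with many ancestors has few active pairs only if its conditioning sets soon cut it off from those ancestors. We offer $K$ places at which to make the cut, and these act as colours. Conditioning on a cut also opens the v-structures above it. We arrange that this creates many active pairs if adjacent vertices of a given graph use the same colour. We describe the construction, prove the two bounds, and then assemble the proof.

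**Construction.** Let $\Gamma$ be a simple graph on $[n]$, with adjacency written $\sim$ and $n$ sufficiently large. Let $K\ge1$, and let $N\ge n^7$ be a power of 4. Put
$$
L=\log_2N+K,\qquad\theta=n^{-6},\qquad\gamma=n^{-16},
$$
and assume $L\le n$. The DAG $\mathcal G(\Gamma,K,N)$ has three parts.

*Roots.* A **type** is a pair $p=(u,w)\in[n]^2$. For each $p\in\{0\}\cup[n]^2$ there is a block $X_p=\{x_{p,i}:i\in[N]\}$ of roots. We identify $X_0$ with $[N]$.

*Collectors.* There are $2n$ collectors $f\in\{1,2\}\times[n]$. The block $X_0$ **feeds** every collector. The block $X_{(u,w)}$ feeds the collectors $(1,u')$ with $u'\sim u$ and $(2,w')$ with $w'\sim w$. A root feeds the same collectors as its block. Collector $f$ is built from new nodes as follows.

- For each $i\in[N]$, give every pair of distinct roots in $\{x_{p,j}:X_p\text{ feeds }f,\ j\in E(i)\}$ a new common child. Merge these children by a balanced binary tree directed towards a node $g_{f,i}$. This tree, including its leaves, is **group** $(f,i)$.
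- Merge $g_{f,1},\dots,g_{f,N}$ by a complete binary tree directed towards a node $z_{f,1}$. Append a path $z_{f,1}\to\dots\to z_{f,K}$. This tree and path form the **stem** of $f$, and the nodes $z_{f,k}$ are its **terminals**.

The stem has $L$ levels. The directed path $P_{f,i}$ from $g_{f,i}$ to $z_{f,K}$ has one node in each level.

*Cells.* The **collectors of the type** $p=(u,w)$ are $(1,u)$ and $(2,w)$. For each $i\in[N]$, add nodes $y_{p,i}$ and $r_{p,i}$ with
$$
\operatorname{pa}(y_{p,i})=\{z_{(1,u),K},\,z_{(2,w),K}\},\qquad
\operatorname{pa}(r_{p,i})=\{y_{p,i},\,x_{p,i}\}.
$$
We call $\{x_{p,i},y_{p,i},r_{p,i}\}$ a **cell**.

The result is a 2-DAG. By (E1), there is an absolute constant $c_1$ such that
$$
N\le d\le n^{c_1}N.\tag{4.1}
$$

**Proposition 4.6 (Colourable graphs).** If $\chi(\Gamma)\le K$, then $\nu(\mathcal G)=O(nKd+d\log d)$.

*Proof.* Let $c:[n]\to[K]$ be a proper colouring. The terminals are partitioned into the sets
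$$
S_{ab}=\{z_{(1,u),b}:c(u)=a\}\cup\{z_{(2,w),a}:c(w)=b\},\qquad a,b\in[K].
$$
Order the nodes as follows: the roots, the non-terminal collector nodes in topological order, the sets $S_{ab}$ one after another, the $y$-nodes, and the $r$-nodes.

Assign the colour pair $(a,b)$ to the members of $S_{ab}$, and $(c(u),c(w))$ to the $y$- and $r$-nodes of type $(u,w)$. Each column lists the earlier nodes in order, with one exception: for a node with colour pair $(a,b)$, the earlier members of $S_{ab}$ are moved to the front.

These columns are admissible. An initial segment of a column is either some $V_i$, or has the form $S'\cup V_i$, where $S'$ is a nonempty initial part of $S_{ab}$ and $V_i$ (possibly empty) precedes $S_{ab}$. The latter set is created by the column of the last node of $S'$.

At most $2nKd$ pairs involve a terminal. Among the roots and non-terminal collector nodes, Lemma 4.2 allows only ancestor–descendant pairs to be active. There are $O(d\log d)$ of these, because the collector trees have depth $O(\log d)$ and each leaf has two parents.

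It remains to consider a $y$- or $r$-node $j$ and an earlier non-terminal node $t$. We show that $\{j,t\}$ is inactive unless $t$ lies in the cell of $j$. Let this cell have type $p=(u,w)$, root $x$ and colour pair $(a,b)$. The conditioning set $D$ of $\{j,t\}$ contains $S_{ab}$.

If $t$ is a $y$- or $r$-node of another cell, then $D$ contains all roots and terminals, and so separates the cells.

Otherwise, $\operatorname{An}(\langle j,t\rangle)$ contains no $y$- or $r$-node of another cell. Let $Z$ consist of the cell and the terminals following $z_{(1,u),b}$ and $z_{(2,w),a}$ on their stems. These two nodes lie in $D$. Thus a path in $\mathcal M(\langle j,t\rangle)$ avoiding $D$ can leave $Z$ only from $x$, and only if a collector fed by $x$ meets $\operatorname{An}(\langle j,t\rangle)$. If $t$ is a collector node, then $x\in D$. If $t$ is a root, only collectors with a terminal in $S_{ab}$ meet this ancestral set, and $x$ feeds none of them because $c$ is proper. ∎

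For the lower bound, fix an arbitrary R-vine on $\mathcal G(\Gamma,K,N)$. Call a set $A$ **thin** if $|A\cap X_0|\le(1-\theta)N$, and put
$$
h_f(A)=\frac1N\,\big|\{i:A\cap P_{f,i}\ne\emptyset\}\big|.
$$
If $A$ meets $P_{f,i}$, it blocks this path, but it also places all of group $(f,i)$ in $\operatorname{An}(A)$. The first lemma describes the resulting connections.

**Lemma 4.7 (Connections between roots).** One can declare all but at most $\theta N$ roots of each block **regular**, so that the following holds for every thin vine set $A$.

1. If $h_f(A)\ge\theta$, any two regular roots feeding $f$ are joined in $\mathcal M(A)$ by a path with no inner node in $A$.
2. There is a set $C\subseteq X_0\setminus A$ with $|C|\ge\gamma N$ such that, for every $f$, the set $C$ is connected in $\mathcal M(\{z_{f,K}\})$, and every regular root feeding $f$ lies in $C$ or has a neighbour in $C$ in that graph.

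*Proof.* By Lemma 2.4(2), every thin vine set misses one of two fixed sets $W_1,W_2\subseteq X_0$, each of size at least $\theta N/3$.

If $h_f(A)\ge\theta$, then $A$ contains at least a fraction $\theta/L$ of some level of the stem of $f$. Apply Lemma 2.4(1), with parameter $\theta/L$, to every level of every stem. Replace each resulting set by the indices of the paths through it, and add the index set $[N]$. This gives a family $\mathcal I$ of at most $4nL^2/\theta+1\le5n^9$ index sets, each of size at least $\theta N/(2L)\ge2\gamma N$. Whenever $h_f(A)\ge\theta$, there is an $I\in\mathcal I$ such that $A$ meets $P_{f,i}$ for all $i\in I$.

For each $I\in\mathcal I$, choose $I$-cores of $W_1$ and $W_2$. Declare $x_{p,j}$ regular if, for every $I\in\mathcal I$, the index $j$ is $I$-adjacent to a member of each of these two cores. By Lemma 3.2, at most $10n^9\gamma N\le\theta N$ indices fail.

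Suppose an ancestral set contains all groups $(f,i)$ with $i\in I$. Two distinct roots that feed $f$ and have $I$-adjacent indices are then adjacent in its moral graph. Thus (1) follows by routing the path through the $I$-core of a set $W_b$ missed by $A$. For (2), take the $[N]$-core of that set. ∎

From now on, suppose that **the vine has at most $\theta^2N^2$ active pairs**.

**Lemma 4.8 (Representatives).** There are a root $o\in X_0$ and a cell $\{x_p,y_p,r_p\}$ of each type $p$ such that:

1. $o$ and all $x_p$ are regular;
2. all sets $\langle r_p,o\rangle$ and $\langle x_p,o\rangle$ are thin;
3. each $y_p$ and each $r_p$ belongs to at most $\theta N$ active pairs;
4. $\{j,t\}$ is inactive whenever $j\in\{x_p,y_p,r_p\}$ and $t\in\{o\}\cup\{x_q:q\ne p\}$.

*Proof.* Choose $o$ and the cells independently and uniformly. Condition (1) fails with probability at most $(n^2+1)\theta$.

For a fixed $j\notin X_0$, follow a maximal chain of vine sets through $\{j\}$. Each of the first $\lfloor(1-\theta)N\rfloor$ roots $o\in X_0$ to enter has $\langle j,o\rangle$ thin. Hence (2) fails with probability at most $4n^2\theta$. Markov's inequality gives the same bound for (3).

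Each pair in (4) is uniform among $N^2$ distinct pairs, so (4) fails with probability at most $3n^4\theta^2$. These four bounds sum to less than one. ∎

Say that the types $p=(u,w)$ and $q=(u',w')$ **conflict** if $u\sim u'$ or $w\sim w'$. Then $X_q$ feeds a collector of $p$, and $X_p$ feeds a collector of $q$. We next show that each representative must be cut off from both of its collectors early.

**Lemma 4.9 (Early cuts).** For each type $p$, the chain from $r_p$ to $o$ has a member $B_p$ such that $h_f(B_p)\ge1-2\theta$ for both collectors $f$ of $p$, and $B_p$ contains neither $o$ nor any $x_q$ with $q$ in conflict with $p$.

*Proof.* Let $A$ be a member of this chain with $h_f(A)<1-2\theta$ for some collector $f$ of $p$. We claim that $A$ contains none of the excluded roots. The set $A$ is thin. Take $C$ from Lemma 4.7(2). Put $j=y_p$ if $y_p\in A$, and $j=r_p$ otherwise.

More than $2\theta N$ indices $i$ have $A\cap P_{f,i}=\emptyset$. Suppose $A$ meets group $(f,i)$ for such an index, and take a node of this intersection closest to $g_{f,i}$. It has a directed path to $j$ with no inner node in $A$, so it forms an active pair with $j$. By Lemma 4.8(3), this happens for at most $\theta N$ indices. By (E2), fewer than $\gamma N\le\theta N$ indices have $E(i)\cap C=\emptyset$. Some index remains, and it gives a directed path from $C$ to $j$ that meets $A$ only in $j$.

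Let $t$ be an excluded root. It is regular and feeds a collector of $p$, and both collectors of $p$ consist of ancestors of $j$. If $t\in A$, the path therefore extends through $C$ to $t$ in $\mathcal M(\{j\})$. Then $\{j,t\}$ is active by (P), contrary to Lemma 4.8(4). This proves the claim.

The last member of the chain contains $o$, so it has $h_f\ge1-2\theta$ for both collectors. The first member $\{r_p\}$ does not. Let $B_p$ be the first member that does. Its predecessor contains no excluded root, and the node just added lies in a stem. ∎

The set $B_p$ may also meet the stems of collectors fed by $X_p$. The next lemma shows that conflicting types cannot do so in the same way.

**Lemma 4.10 (Conflicting cuts).** If $p$ and $q$ conflict, and both $X_p$ and $X_q$ feed $f$, then $h_f(B_p\cap B_q)<\theta$.

*Proof.* Suppose that $S=B_p\cap B_q$ has $h_f(S)\ge\theta$. By Lemma 4.9, $S$ contains none of $o,x_p,x_q$.

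The vine sets containing $o$ have nested intersections with $S$. Otherwise two of them would form a special cycle with $B_p$. Choose $s\in S$ outside the largest of these intersections that differs from $S$. Then
$$
S\subseteq\langle o,s\rangle.\tag{4.2}
$$

Follow the chain from $r_p$ to $o$, starting at $B_p$. We claim that it reaches a set containing $x_p$ but neither $o$ nor $x_q$. If not, some $t\in\{o,x_q\}$ enters while $x_p$ is absent. The current member $\langle r_p,t\rangle$ is thin and contains $S$. By Lemma 4.7(1), the graph $\mathcal M(\langle r_p,t\rangle)$ has a path from $t$ to $x_p$ with no inner node in $\langle r_p,t\rangle$. Appending the edge from $x_p$ to $r_p$ makes $\{r_p,t\}$ active, contrary to Lemma 4.8(4). The claimed set contains both $x_p$ and $s$, so
$$
o\notin\langle x_p,s\rangle,\qquad x_q\notin\langle x_p,s\rangle.\tag{4.3}
$$

Next, $s\notin\langle x_p,o\rangle$. Otherwise this thin set would contain $S$ by (4.2), and Lemma 4.7(1) would make $\{x_p,o\}$ active. Lemma 2.2(4), applied to $o,s,x_p$, now gives $x_p\in\langle o,s\rangle$.

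By symmetry, $x_q\in\langle o,s\rangle$ and $x_p\notin\langle x_q,s\rangle$. Thus $\langle x_p,s\rangle$ and $\langle x_q,s\rangle$ are incomparable subsets of $\langle o,s\rangle$ that contain $s$. This contradicts Lemma 2.2(5). ∎

**Proposition 4.11 (Graphs with small independent sets).** Suppose that $U\subseteq[n]$ has size $m$ and that $\alpha=\alpha(\Gamma[U])$ satisfies $m>8\alpha^2L^4$. Then $\nu(\mathcal G)>\theta^2N^2$.

*Proof.* Suppose not, and take the sets $B_p$ above. We consider only types in $U^2$ and collectors in $\{1,2\}\times U$.

For each collector $f$, choose a path $P_f$ uniformly from $P_{f,1},\dots,P_{f,N}$. By Lemmas 4.9 and 4.10, the following both hold with probability at least $1-4n^2\theta-2n^5\theta>0$:

- $B_p$ meets $P_f$ whenever $f$ is a collector of $p$;
- $B_p\cap B_q$ misses $P_f$ whenever $p,q$ conflict and both $X_p,X_q$ feed $f$.

Fix such paths. Call $p$ *spoiled* if $B_p$ meets $P_f$ for some $f$ fed by $X_p$. The types spoiled by one given node are pairwise free of conflict. Their first coordinates form an independent set, as do their second coordinates, so there are at most $\alpha^2$ of them. Hence at most $2mL\alpha^2\le m^2/2$ types are spoiled.

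For each unspoiled $p=(u,w)$, record one level at which $B_p$ meets $P_{(1,u)}$ and one at which it meets $P_{(2,w)}$. Some pair of levels is recorded by a set $Q$ of at least $\delta m^2$ types, where $\delta=1/(2L^2)$.

The sets $Q_w=\{u:(u,w)\in Q\}$, for $w\in U$, have average size at least $\delta m\ge2\alpha$. By Turán's theorem and convexity, they span at least $\delta^2m^3/(4\alpha)$ edges of $\Gamma$, counted with multiplicity. Some edge $u\sim u'$ therefore lies in $Q_w$ for at least
$$
\frac{\delta^2m}{2\alpha}=\frac{m}{8\alpha L^4}>\alpha
$$
values of $w$. Two of these values are adjacent, say $w\sim w'$. Thus $\{u,u'\}\times\{w,w'\}\subseteq Q$.

Consider the four nodes at the recorded levels of
$$P_{(1,u)},\quad P_{(2,w)},\quad P_{(1,u')},\quad P_{(2,w')}.$$
The set $B_{(u,w)}$ contains the first two. It misses the other two, since $(u,w)$ is unspoiled and its block feeds their collectors. The corresponding statements hold for $B_{(u',w)}$, $B_{(u',w')}$ and $B_{(u,w')}$. These four vine sets form a special cycle, contrary to Lemma 2.2(3). ∎

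*Proof of Theorem 4.5.* We reduce from Theorem 3.1 with $\delta=1/10$. Fix an integer $\lambda>(12+2c_1)/\varepsilon$. Given $\Gamma$, put $K=\lfloor n^{1/10}\rfloor$, and let $N$ be the least power of 4 with $N\ge n^\lambda$. The DAG $\mathcal G(\Gamma,K,N)$ can be built in polynomial time. We have $n\le d^{1/\lambda}$, and $L\le2n^{1/10}$ for large $n$.

If $\chi(\Gamma)\le n^{1/10}$, Proposition 4.6 gives $\nu(\mathcal G)\le d^{1+\varepsilon}$ for large $n$.

Suppose $\chi(\Gamma)\ge n^{9/10}$. Remove independent sets of size greater than $n^{1/5}$ for as long as possible. At most $n^{4/5}$ sets are removed. The remaining set $U$ has $\alpha=\alpha(\Gamma[U])\le n^{1/5}$ and, for large $n$,
$$
|U|\ge\chi(\Gamma[U])\ge n^{9/10}-n^{4/5}>128\,n^{4/5}\ge8\alpha^2L^4.
$$
Proposition 4.11 and (4.1) give $\nu(\mathcal G)>n^{-12-2c_1}d^2\ge d^{2-\varepsilon}$. ∎

**Corollary 4.12 (Limits of structure selection).** Let $\varepsilon\in(0,1)$.

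1. Unless P = NP, no polynomial-time algorithm finds, for every 2-DAG, an R-vine with at most $d^{1-\varepsilon}\nu(\mathcal G)$ active pairs.
2. Unless NP ⊆ BPP, no randomized polynomial-time algorithm finds an R-vine whose number of nonzero partial correlations is within a factor $d^{1-\varepsilon}$ of the minimum. This holds even if it receives the exact covariance matrix and a 2-DAG to which the Gaussian distribution is faithful.

*Proof.* Active pairs can be counted in polynomial time, so (1) follows from Theorem 4.5 with $\varepsilon/3$.

For (2), give the DAG unit error variances and independent uniform edge coefficients from $[8^d]$. Each of the at most $d^22^d$ triples $(j,\ell,D)$ that are not d-separated corresponds to a minor of the covariance matrix. This minor is a polynomial of degree at most $2d^2$ in the coefficients. It is not identically zero, since arbitrary error variances can be made equal to one by rescaling the variables. By the Schwartz–Zippel lemma, the distribution is faithful with probability at least $1-2d^44^{-d}$. Its covariance matrix has polynomial bit length, so the algorithm would decide the problem of Theorem 4.5 with $\varepsilon/3$. ∎

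Both the exponent and the number of parents are optimal. A DAG without isolated nodes has $\nu(\mathcal G)\ge d/2$, so every R-vine is within a factor $d$ of the optimum. For 1-DAGs, the construction of Müller and Czado (2016) has one active pair per arrow.

### 4.4 Sparse representations under a sufficient condition

For an undirected graph $F$, call $\{j,\ell\}$ active if $F$ has a path between $j$ and $\ell$ with no inner node in $\langle j,\ell\rangle$, and define $\nu(F)$ accordingly. Clearly $\nu(\mathcal G)\le\nu(\mathcal G^m)$. Let $\mu(F)$ be the least number of edges of a chordal supergraph of $F$. This is the number of off-diagonal entries in the sparsest symbolic Cholesky factor for the pattern $F$.

**Theorem 4.13 (Bounded degree).** If $F$ has $d$ nodes and maximum degree $\Delta$, then
$$
\mu(F)\le\nu(F)\le(\Delta+1)^2\big(\mu(F)+d\big).
$$
From any chordal supergraph with $e$ edges, a vine with at most $(\Delta+1)^2(e+d)$ active pairs can be computed in polynomial time.

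The proof is in Appendix A.1. The theorem turns elimination orderings for sparse matrices into vine structures. For bounded-degree undirected graphs, the algorithm of Agrawal et al. (1993) thus approximates $\nu(F)$ within a polylogarithmic factor.

For the square lattice with $d$ nodes, $\mu=\Theta(d\log d)$ (George, 1973; Hoffman et al., 1973), and hence $\nu=\Theta(d\log d)$. Truncation alone is much less economical. By Appendix A.1, the truncation level is at least the treewidth $\sqrt d$, and the first $\sqrt d$ trees have order $d^{3/2}$ edges.

### 4.5 Approximate representations

The lower bounds concern exact representation. For well-conditioned distributions, the obstruction disappears if a fixed error per variable is accepted.

**Proposition 4.14 (Approximation).** For all $k,\kappa\ge1$ and $\varepsilon>0$ there is a constant $M$ with the following property. Let $P=\mathcal N(0,\Sigma)$ be Markov to a DAG with at most $kd$ arrows, and let the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$. Then some Gaussian C-vine distribution $Q$ with at most $Md$ non-independence pair copulas satisfies $\operatorname{KL}(Q\,\|\,P)\le\varepsilon d$.

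The proof is in Appendix A.2.

## 5 Conclusion

Bounding the number of parents does not make a DAG sparse as an R-vine. With one parent, a linear number of pair copulas suffices and an optimal vine is easy to find. With two parents, a constant fraction of all pair copulas may be needed, and it is NP-hard to tell the nearly linear case from the nearly quadratic one. General guarantees for converting DAGs into vines must therefore use further structure, as in Theorem 4.13, or allow an error, as in Proposition 4.14.

The DAGs in Theorem 4.5 have nodes with many children. We leave open the best approximation ratio for DAGs of bounded total degree, and for undirected graphs of unbounded degree.

## A Proofs

### A.1 Proof of Theorem 4.13

*Lower bound.* Take a vine with ordering $v_1,\dots,v_d$. Join $v_i$ to an earlier node $w$ whenever $F$ has a path between them whose inner nodes all come after $v_i$. This is the graph obtained by eliminating $v_d,\dots,v_1$ in turn, so it is a chordal supergraph of $F$ (Rose et al., 1976). Each of its edges is an active pair, since $\langle v_i,w\rangle\subseteq V_i$. Hence $\mu(F)\le\nu(F)$.

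If all active pairs lie in the first $t$ trees, every node has at most $t$ earlier neighbours in this supergraph. The treewidth of $F$ is then at most $t$.

*Upper bound.* We use a decomposition in which every node occupies an upward path of a rooted forest, as in the special tree decompositions of Courcelle (2012).

Take a perfect elimination ordering of a chordal supergraph $H$ with $e$ edges. Let $C_u$ be the component of $u$ in the subgraph of $F$ induced by $u$ and the nodes eliminated before it. These sets are nested or disjoint. They define the elimination forest, in which $C_u$ is the subtree rooted at $u$ and neighbours in $F$ are comparable. Let $\partial C_u$ be the set of $F$-neighbours of $C_u$ outside $C_u$. Its members are $H$-neighbours of $u$ that are eliminated after $u$, so $\sum_u|\partial C_u|\le e$.

Let $\tau(x)$ be the last eliminated node among $x$ and its $F$-neighbours. Let $J_u$ be the set of nodes $x$ for which $u$ lies on the forest path from $x$ up to $\tau(x)$. Every edge of $F$ lies in some $J_u$. If $x\in J_u$, then $\tau(x)\in\{u\}\cup\partial C_u$. Since $\tau$ takes each value at most $\Delta+1$ times,
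$$
|J_u|\le(\Delta+1)(|\partial C_u|+1).
$$

Now order the nodes $v_1,\dots,v_d$ by nondecreasing depth of $\tau(v_i)$. As $u$ moves up from $v_i$ to $\tau(v_i)$, the sets $J_u\cap V_i$ increase. Lemma 2.3 therefore gives a vine in which $N_i=J_{\tau(v_i)}\cap V_{i-1}$ is an initial segment of the column of $v_i$.

Let $F'\supseteq F$ be the union of the cliques on the sets $J_u$. The earlier neighbours of $v_i$ in $F'$ form the clique $N_i$. We claim that $N_i$ separates $v_i$ from every $w\in V_{i-1}\setminus N_i$. Otherwise, take a shortest path between them avoiding $N_i$. Its latest node cannot be an inner node, since its two neighbours on the path would be adjacent. So the latest node is $v_i$, and its neighbour on the path lies in $N_i$, a contradiction.

Thus only pairs $\{v_i,w\}$ with $w\in N_i$ can be active. Their number is at most
$$
\sum_x|J_{\tau(x)}|\le(\Delta+1)\sum_u|J_u|\le(\Delta+1)^2(e+d).\qquad∎
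$$

### A.2 Proof of Proposition 4.14

We approximate an inverse by a polynomial, following Demko et al. (1984). Number the nodes topologically. Then $\Sigma^{-1}=A^\top A$, where $A$ is lower triangular, has positive diagonal and has at most $(k+1)d$ nonzero entries. Put $R=A^{-1}$, so that $\Sigma=RR^\top$.

Choose a polynomial $q$ with $|q(t)-1/t|\le\eta$ on $[1/\kappa,\kappa]$, and write $\Phi(A)=q(A^\top A)A^\top$. Since $\|A\|\le\sqrt\kappa$, the Frobenius norm satisfies
$$\|R-\Phi(A)\|_F\le\eta\sqrt{\kappa d}.$$

Obtain $A'$ from $A$ by setting to zero all rows and columns with more than $\Delta$ nonzero entries. There are at most $2(k+1)d/\Delta$ of these, so
$$
\|A'\|\le\sqrt\kappa,\qquad\|A-A'\|_F^2\le2\kappa(k+1)d/\Delta.
$$
Telescoping each monomial gives $\|\Phi(A)-\Phi(A')\|_F\le c(q,\kappa)\|A-A'\|_F$. The number of nonzero entries in each row of $\Phi(A')$ is bounded in terms of $q$ and $\Delta$.

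Let $R'$ be lower triangular, with the diagonal of $R$ and the entries of $\Phi(A')$ below the diagonal. Then $\|R'-R\|_F\le\|\Phi(A')-R\|_F$. Choosing first $\eta$ small and then $\Delta$ large, independently of $d$, we obtain $\|R'-R\|_F^2\le2\varepsilon d/\kappa$.

Let $Q=\mathcal N(0,R'R'^\top)$. As $AR'$ is triangular with unit diagonal,
$$
\operatorname{KL}(Q\,\|\,P)=\tfrac12\big(\|AR'\|_F^2-d\big)=\tfrac12\|A(R'-R)\|_F^2\le\varepsilon d.
$$
For $j>\ell$, the covariance of $X_j$ and $X_\ell$ given $X_1,\dots,X_{\ell-1}$ under $Q$ is $R'_{j\ell}R'_{\ell\ell}$. The C-vine with ordering $1,\dots,d$ therefore has one non-independence copula for each nonzero off-diagonal entry of $R'$, and there are at most $Md$ of these. ∎
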